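# Nonlinear theory of marginal stability in gated recurrent neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamurthy, Can and Schwab found that a switch-like update gate makes the Jacobian of a random recurrent neural network marginally stable over a range of parameters. We determine what this means for the nonlinear dynamics, by proving theorems about their mean-field equations with no Gaussian closure, factorization or stationarity assumption. Their stability condition is the exact threshold for nonlinear stability of the mean-field fixed points. At finite gate steepness $\alpha_z$, a small memory trace lasts a time $e^{\theta_*\alpha_z}$ to leading exponential order, and we find $\theta_*$ exactly throughout the marginal region. We also prove that the memory state can organize itself. For a range of gains above the threshold of chaos, a network with binary gates started from a random pattern comes to rest and keeps a permanent overlap with that pattern. Conversely, any limit reached from such a start must satisfy the stability condition. Finally, we exhibit fixed points that have a marginally stable Jacobian but are nonlinearly unstable.

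## I. Introduction

A recurrent neural network (RNN) stores a continuous variable if small displacements of its state neither grow nor decay. Random networks with additive interactions behave this way only at the critical gain separating decay from chaos [1]. Gates offer a way to avoid this tuning.

Krishnamurthy, Can and Schwab [2], extending work on discrete-time networks [3], computed the Jacobian spectrum of a random RNN with an update gate and an output gate. For a binary update gate they found a region of parameters in which the spectrum consists of zero modes and a stable bulk. For a steep gate they estimated that the unstable edge of the spectrum is exponentially small. Can and Krishnamurthy [4] named the mechanism *frozen stabilization*: closed units supply a static input that calms the open ones. Recent work on initializing gated networks also rests on the Jacobian [5].

The evidence that such a network comes to rest is thus a linear analysis supported by simulations. The linear analysis leaves out an important effect. While a unit is closed, its input drifts away from its state. When it reopens, it makes a finite jump, which moves the other gates and may reopen further units. We know of no proof that this cascade ends.

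In this work we control the cascade. The update gate is known to act as a change of time [6], so we measure trajectories by a quantity that does not depend on the parametrization of time, their quadratic variation. Our main tool is a Gaussian inequality showing that the gate removes a fixed fraction of this variation, jumps included.

We use it to prove freezing from random initial conditions (Theorem 1) and we prove a converse (Theorem 2). We then find the exact stability threshold and lifetime exponent of the fixed points of Ref. [2] (Theorem 3). Theorem 4 shows that these conclusions could not have been inferred from the Jacobian alone. The proofs are in the appendices.

## II. The gated network and its mean-field dynamics

The network of Ref. [2] is

$$
\begin{aligned}
\dot h_i&=\sigma_z(z_i)\Big[-h_i+\sum_jJ^h_{ij}\phi(h_j)\sigma_r(r_j)\Big],\\
\tau_z\dot z_i&=-z_i+\sum_jJ^z_{ij}\phi(h_j)+I^z_i,\qquad
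\tau_r\dot r_i=-r_i+\sum_jJ^r_{ij}\phi(h_j).
\end{aligned}
$$

The couplings are independent $\mathcal N(0,1/N)$ variables, $\phi(h)=\tanh(gh)$, and $\sigma_{z,r}(u)=(1+e^{-\alpha_{z,r}u})^{-1}$. We take $\tau_z,\tau_r>0$ and $0\le\alpha_r<\infty$. The value $\alpha_z=\infty$ means $\sigma_z(u)=\mathbf 1\{u>0\}$. We allow a static gate input $I_i^z\sim\mathcal N(-b,a^2)$ with $a,b\ge0$; the main case is $a=b=0$. Zero activity loses linear stability at $g=2$.

For $N\to\infty$, the dynamical mean-field theory (DMFT) of Ref. [2] describes a typical unit by

$$
\dot h=\sigma_z(z)(\eta-h),\qquad z=-b+aG+k_z*\zeta^z,\qquad r=k_r*\zeta^r. \tag{1}
$$

Here $k_{z,r}(t)=e^{-t/\tau_{z,r}}/\tau_{z,r}$ for $t\ge0$, and $G$ is standard normal. The processes $\eta,\zeta^z,\zeta^r$ are centered Gaussian and independent of each other and of $G$. With $x_t=\phi(h_t)$ and $o_t=x_t\sigma_r(r_t)$, their covariances are

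$$
\mathbb E[\zeta^{z}_t\zeta^{z}_u]=\mathbb E[\zeta^{r}_t\zeta^{r}_u]=\mathbb E[x_tx_u],\qquad
\mathbb E[\eta_t\eta_u]=\mathbb E[o_to_u]. \tag{2}
$$

We take Eqs. (1)–(2) as the definition of the infinite network, so $N\to\infty$ precedes every other limit. Solutions exist (Appendix A), and our theorems hold for every solution. The norm $\|X\|=(\mathbb EX^2)^{1/2}$ is the root mean square over the population, and convergence refers to this norm. We write $\Phi$ for the standard normal distribution function and $\langle\cdot\rangle_q$ for an average over $\mathcal N(0,q)$.

For $a=b=0$, the nonzero fixed points of Ref. [2] have $h=\eta$, with variances $q=\|\eta\|^2$ and $\Delta=\|x\|^2$ satisfying

$$
\Delta=\langle\phi^2\rangle_q,\qquad q=\Delta\langle\sigma_r^2\rangle_\Delta . \tag{3}
$$

Define the loop gain

$$
\Gamma(q,\Delta)=\langle\phi'^2\rangle_q\,B,\qquad B=\langle\sigma_r^2\rangle_\Delta+\Delta\langle\sigma_r'^2\rangle_\Delta . \tag{4}
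$$

The marginal stability condition of Ref. [2] is $f\Gamma<1$, where $f$ is the fraction of open gates. For $b=0$ it reads $\Gamma<2$. At $\alpha_r=0$, Ref. [2] reports the corresponding range as $2<g\lesssim6.2$.

The Gaussian Poincaré inequality gives $\langle\phi^2\rangle_q<q\langle\phi'^2\rangle_q$. Hence every nonzero solution of Eq. (3) obeys

$$
\Gamma\ \ge\ \Gamma_0:=\langle\phi'^2\rangle_q\langle\sigma_r^2\rangle_\Delta>1 . \tag{5}
$$

All these fixed points are therefore linearly unstable without the update gate.

We hold the state constant for $t<0$, with the gates equilibrated, and mark its values by the subscript $-$. Let $\xi$ be an independent standard normal variable. We use two preparations.

* **Random start:** $h_t=\sqrt{\Delta_0}\,\xi$ for $t\le0$, with $\Delta_0>0$.
* **Kicked fixed point:** $h_-$ is a fixed point and $h_0=h_-+\varepsilon\xi$, with $\varepsilon>0$.

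## III. How the update gate shapes the nonlinear dynamics

Equation (1) integrates to

$$
h_t=p_th_0+\int_0^t\mu_t(u)\eta_u\,du,\qquad
p_t=e^{-\int_0^t\sigma_z(z_u)du},\qquad \mu_t(u)=\sigma_z(z_u)\frac{p_t}{p_u}. \tag{6}
$$

Given $z$, let $S$ be a Poisson set of positive times with intensity $\sigma_z(z_t)$. Consider a unit that copies its input $\eta$ at each time in $S$ and holds its value in between. Equation (6) says that $h_t$ is the average of this sample-and-hold unit over $S$.

For a process $X$ and a set of times $E$, define the quadratic variation

$$
V(X;E)=\sup_{t_0<\dots<t_n\in E}\ \sum_i\|X_{t_{i+1}}-X_{t_i}\|^2 .
$$

We abbreviate $V(X;(-\infty,T])$ to $V_T(X)$. If $V_\infty(X)<\infty$, then $X_t$ converges.

Sampling cannot increase $V$. Appendix B proves that, from a random start, sampling through a binary gate strictly reduces it:

$$
\mathbb E\,V(\eta;S\cap[0,T])\le\kappa\,V_T(\eta),\qquad \kappa=\min(\kappa_0,\kappa_1). \tag{7}
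$$

The constant $\kappa_0<1$ depends only on $\tau_z$. It is given in Eq. (B3) and applies for $g\le3$. The second constant applies for every $g$ when $a>0$:

$$
\kappa_1=\Phi\Big(\frac{-b}{\sqrt{1+a^2}}\Big)+\frac{2}{\pi a}.
$$

A unit that stays closed through a long stretch of motion skips that stretch, and the jump on reopening is limited by the amplitude of the input. The difficulty is that this amplitude can vary over many scales. The bound $\kappa_0$ is uniform over all such variations.

## IV. Freezing and its consequences

### A. Condition for freezing

**Theorem 1.** *Let $g>2$ and*

$$
\kappa\,g^2(1+\alpha_r)^2<4. \tag{8}
$$

*For a random start there are constants $K,c>0$, independent of $\alpha_z$, such that*

$$
V_t(h)\le K\quad\text{and}\quad \mathbb E[h_0h_t]\ge c\qquad\text{for }0\le t\le e^{c\alpha_z}.
$$

*For $\alpha_z=\infty$ these bounds hold at all times. The state then converges to a nonzero fixed point, and a positive fraction of units never moves. For finite $\alpha_z\ge1$, the overlap falls below any prescribed positive level by a time $e^{C\alpha_z}$, with $C$ independent of $\alpha_z$.*

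For comparison, the overlap decays as $e^{-t/2}$ when $\alpha_z=0$.

Since $\kappa_0<1$, the theorem covers a range of gains above $2$ in the unbiased model $a=b=0$, for all gate time constants. The width guaranteed in that case is positive but numerically minute. With a gate input the range is substantial. For $\alpha_r=b=0$ and $a=4$, so that half the gates are open, it includes $2<g\le2.46$. Any $g>2$ and any $\alpha_r$ are covered once $a$ and $b/a$ are large enough.

### B. Frozen states obey the marginal stability condition

**Theorem 2.** *Let $g>2$ and $\alpha_z=\infty$, and suppose that $h_t$ converges from a random start. Then the limit is a nonzero fixed point, and*

$$
\mathbb P(z_\infty>0)\ \Gamma\big(\|\eta_\infty\|^2,\|x_\infty\|^2\big)\le1 .
$$

*In particular, for $b=0$ the network never converges if $g$ is large enough. For $b=\alpha_r=0$, it never converges if the solution of Eq. (3) has $\Gamma>2$ and $\Delta_0\le q$.*

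Theorems 1 and 2 together prove that the unbiased model has both a frozen regime above $g=2$ and a regime of permanent motion.

## V. Exact lifetime of a memory trace

The next result covers the whole marginal region of Ref. [2], for all $\alpha_r,\tau_z,\tau_r$.

**Theorem 3.** *Let $a=b=0$. Kick a nonzero fixed point satisfying Eq. (3), and set*

$$
\theta_*=\sqrt\Delta\;\Phi^{-1}(1/\Gamma). \tag{9}
$$

*(a) Let $\Gamma<2$ and $0<\theta<\theta_*$. There are $K,c>0$ such that, for all small $\varepsilon$ and all large $\alpha_z$,*

$$
\|h_t-h_-\|\le K\varepsilon\quad\text{and}\quad \mathbb E[\xi h_t]\ge c\varepsilon\qquad\text{for }0\le t\le e^{\theta\alpha_z}.
$$

*For $\alpha_z=\infty$ this holds at all times, and $h_t$ converges.*

*(b) Let $\theta>\max(\theta_*,0)$. There is $\delta>0$ such that, for every $\varepsilon>0$ and all finite $\alpha_z\ge\alpha_0(\varepsilon)$, the distance $\|h_t-h_-\|$ exceeds $\delta$ at some $t\le e^{\theta\alpha_z}$.*

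*(c) If $\Gamma>2$ and $\alpha_z=\infty$, there is $\delta>0$ such that this distance exceeds $\delta$ at some time, for every $\varepsilon>0$.*

Thus $\Gamma=2$ is the exact threshold of nonlinear stability, and $\theta_*$ is the exact lifetime exponent. On the timescale $e^{\theta\alpha_z}$, the units with $z>-\theta$ are effectively open. They make up a fraction $\Phi(\theta/\sqrt\Delta)$, and stability is lost when this fraction reaches $1/\Gamma$.

Exponential scaling was proposed for the spectral edge in Ref. [2], and the long timescales are discussed further in Ref. [4]. The estimate in Appendix B of Ref. [2], for $\alpha_r=0$, has exponent $c\sqrt q$ with $\operatorname{erfc}(c/\sqrt2)=1/\Gamma$. That expression stays positive beyond $\Gamma=2$. Equation (9) vanishes at $\Gamma=2$, includes the output gate, and is proved for the nonlinear dynamics.

## VI. A marginal Jacobian does not guarantee stability

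At the fixed points of Theorem 3, every unit agrees with its input. With binary gates, closed units need not agree with theirs, and this freedom produces the memory manifolds of Ref. [4].

Let $a=b=0$, let $\nu>0$, and let $\xi'$ be another independent standard normal variable. Consider

$$
h_-=\eta_-+\nu\xi'\,\mathbf 1\{z_-\le0\},\qquad
\Delta=\tfrac12\langle\phi^2\rangle_q+\tfrac12\langle\phi^2\rangle_{q+\nu^2},\qquad q=\Delta\langle\sigma_r^2\rangle_\Delta. \tag{10}
$$

A solution with $0<q<1$ exists by the intermediate value theorem, and it is a fixed point for $\alpha_z=\infty$. Almost surely no unit lies on the threshold, so the Jacobian criterion is again $\Gamma(q,\Delta)<2$. This holds, for example, whenever $\alpha_r=0$ and $g<2\sqrt2$.

**Theorem 4.** *Let $\alpha_z=\infty$ and kick the fixed point (10). For every $g>0$ and every $\varepsilon>0$,*

$$
\sup_t\|x_t-x_-\|\ \ge\ \min\Big\{\frac{\sqrt\Delta}{2},\ \frac{\nu^2\langle\phi'\rangle_{q+\nu^2}^2}{8\pi}\Big\}.
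$$

The bound does not depend on $\varepsilon$, so an arbitrarily small kick causes a finite rearrangement. A displacement $d$ opens a fraction of order $d$ of the closed units. Their jumps produce a displacement of order $\nu\sqrt d$, which exceeds $d$ when $d$ is small. The same counting underlies the pseudogap bounds for glasses [7,8].

## VII. Phase diagram of the nonlinear dynamics

The table collects the results for $a=b=0$.

| Parameters | Preparation | Binary gate | Steep gate |
|---|---|---|---|
| $g>2$, Eq. (8) | random | freezes, keeps an overlap | overlap lasts $e^{\Theta(\alpha_z)}$ |
| $\Gamma<2$ | kicked, Eq. (3) | stable, stores the kick | lifetime exponent $\theta_*$ |
| $\Gamma>2$ | kicked, Eq. (3) | unstable | lifetime exponent $0$ |
| $\Gamma>2$, $\alpha_r=0$ | random, $\Delta_0\le q$ | never converges | not treated |
| any | kicked, Eq. (10) | unstable | not treated |

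## VIII. Discussion

*Significance of the update gate.* The memory function proposed in Refs. [2,4] survives the jumps of reopening units. Near the mean-field fixed points it does so throughout the proposed region. Under condition (8), the network also finds a memory state from a random pattern. Theorem 4 shows that the stability of a point on the memory manifold depends on the mismatch of the units near threshold, which the Jacobian does not record.

*What remains open.* We have not located the boundary of freezing for random starts. It may lie strictly inside the region $\Gamma<2$. Theorem 4 suggests that the states reached dynamically have few mismatched units near threshold, but we have not proved this. We also do not estimate how large $N$ must be to display the exponential lifetimes.

## Appendix A: Details of the sample-and-hold representation

We use three standard Gaussian facts [9,10].

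* **Slepian's inequality.** At fixed variances, $\mathbb P(X_i\le\lambda_i\ \forall i)$ is nondecreasing in the covariances of a centered Gaussian vector. So if all covariances are nonnegative, an intersection of such events has probability at least the product of their probabilities.
* **Sudakov–Fernique comparison with Brownian motion.** Let $X$ be centered Gaussian, with $\|X_t-X_u\|^2\le\omega(t)-\omega(u)$ for $u<t$ in $[u_0,u_1]$. Then $\mathbb E\sup(X-X_{u_0})\le\sqrt{2(\omega(u_1)-\omega(u_0))/\pi}$.
* **Integration by parts.** For centered jointly Gaussian variables, $\mathbb E[Y\psi(X)]=\sum_i\mathbb E[YX_i]\,\mathbb E\,\partial_i\psi(X)$. We apply this conditionally on $z$, given which $h$ is centered Gaussian.

The process $r$ is independent of $(h,z,\eta)$. Since $\eta$ and $o$ have the same covariance, every square-integrable $e$ has a *counterpart* $Y$ in the closed linear span of $\eta$, with

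$$
\|Y\|\le\|e\|,\qquad \mathbb E[Y\eta_t]=\mathbb E[e\,o_t]\quad\text{for all }t .
$$

The same holds for the pair $(\zeta^r,x)$. When only the function $\mathbb E[ex_t]$ matters, we project $e$ onto the closed span of $x$, which makes $e$ independent of $r$.

*Speed and existence.* Since $|h\phi'(h)|\le|\phi(h)|$ and $\|\eta_t\|^2\le\|x_t\|^2/2$, for $t>0$ we have

$$
\|\dot x_t\|\le(1+g)\|x_t\| . \tag{A1}
$$

Up to a finite time, consider the covariance kernels with entries in $[0,1]$, the prescribed values for $t\le0$, and increments of norm at most $(1+g)|t-u|$ for $t,u\ge0$. They form a compact convex set, which Eqs. (1)–(2) map continuously into itself. For a binary gate, continuity holds because $z_t$ has positive variance. Schauder's theorem and a diagonal argument give a solution for all times.

*Positivity.* For a random start, $C(t,u)=\mathbb E[x_tx_u]$ is nonnegative. Indeed, for a centered Gaussian pair with covariance $k$, the quantity $\mathbb E[\phi\phi]$ vanishes at $k=0$ and has derivative $\mathbb E[\phi'\phi']\in(0,g^2]$ in $k$. By Eq. (6) and $\mu_t\le1$, the negative part of $C$ therefore obeys

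$$
C^-(t,u)\le g^2\int_0^t\!\!\int_0^uC^- .
$$

Iteration gives $C^-=0$. The covariances of $\eta$ and $z$ are then nonnegative too.

*Variation estimates.* The quantity $\sqrt V$ is a seminorm. By (A1), $V_T$ is finite and continuous in $T\ge0$ for each of our processes. Also $\|X_t-X_u\|^2\le V_t(X)-V_u(X)$ for $u<t$. This use of variation as a clock is standard [11]. We claim

$$
V_T(z),\,V_T(r)\le V_T(x)\le g^2V_T(h),\qquad
\tfrac14V_T(x)\le V_T(\eta)\le\tfrac14(1+\alpha_r)^2V_T(x). \tag{A2}
$$

The first chain holds because filtering averages delayed copies and $\phi$ is $g$-Lipschitz. The lower bound on $V_T(\eta)$ follows by averaging $o_t$ over $r$, which gives $x_t/2$. For the upper bound, write $dX$ for the increment of $X$ between two times. Independence gives

$$
\|do\|\le(\tfrac12+\tfrac{\alpha_r}4)\|dx\|+\tfrac{\alpha_r}4\|dr\|,
$$

and Minkowski's inequality completes the proof.

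From now on restrict $S$ to $[0,T]$. It is independent of $(\xi,\eta)$, and averaging over it reduces the norm of each increment. For a random start, the held unit makes at most one step from $h_0$ to a value of $\eta$. Hence

$$
V_T(h)\le\Delta_0+1+\mathbb E\,V(\eta;S). \tag{A3}
$$

For a kicked fixed point with $h_-=\eta_-$, the term $\varepsilon\xi p_t\mathbf 1\{t\ge0\}$ has variation at most $2\varepsilon^2$. The rest is an average of sampled versions of $\eta$, which are constant when $S$ is empty. Hence

$$
\sqrt{V_T(h)}\le\sqrt2\,\varepsilon+\sqrt{\mathbb P(S\neq\emptyset)\,V_T(\eta)} . \tag{A4}
$$

## Appendix B: Details of the contraction inequality

Take a random start and fix $T$. Put $Z=z+b$, $\omega(t)=V_t(\eta)$, $\omega_z(t)=V_t(z)$ and $W=\omega(T)$. We also regard $\omega$ and $\omega_z$ as measures on $[0,T]$. For a margin $0<m\le1$, let

$$
\mathcal A=\{t\in[0,T]:z_t>-m\|Z_t\|\}.
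$$

**Lemma 1.** *If $g\le3$, then $\mathbb EV(\eta;\mathcal A)\le\kappa_0W$. If $a>0$, then $\mathbb EV(\eta;\mathcal A)\le(\kappa_1+m\sqrt{1+a^2}/a)W$.*

For a binary gate $S\subset\mathcal A$, so Eq. (7) follows on letting $m\to0$.

*Proof.* **Covering.** Let

$$
N_t=\{u\in[0,T]:|\omega(u)-\omega(t)|\le\|\eta_u\|^2\}.
$$

For $u<v$, positivity of the covariance gives

$$
\|\eta_v-\eta_u\|^2\le\min\{\omega(v)-\omega(u),\ \|\eta_u\|^2+\|\eta_v\|^2\}.
$$

The right side is the $\omega$-measure of the times $t\in(u,v)$ for which $N_t$ contains $u$ or $v$. Summing over a partition in $\mathcal A$ and taking the supremum, we obtain

$$
\mathbb EV(\eta;\mathcal A)\le\int_0^T\mathbb P(\mathcal A\cap N_t\ne\emptyset)\,d\omega(t). \tag{B1}
$$

**Comparison of amplitudes.** For $g\le3$, (A1) gives $\|x_{t-u}-x_t\|\le\|x_t\|/2$ when $0\le u\le1/10$. Correlating $(k_z*x)_t$ with $x_t$ and using positivity, we find

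$$
\|\eta_t\|\le\|x_t\|\le\Lambda\|Z_t\|,\qquad\Lambda=2/(1-e^{-1/(10\tau_z)}).
$$

**Cells.** Divide $[0,T]$ into consecutive cells $I_j=[t_j,t_{j+1}]$ with $\omega_z(I_j)=\rho_j^2/4$, where $\rho_j=\|Z_{t_j}\|$. The last cell may be shorter. There are finitely many cells, because positivity gives $\|Z_t\|\ge e^{-t/\tau_z}\|x_0\|$.

On $I_j$ we have $\|Z_t-Z_{t_j}\|\le\rho_j/2$. So $\|Z_t\|\le3\rho_j/2$, and

$$
Z_t=c_t\,Z_{t_j}/\rho_j+\tilde Z_t,\qquad c_t\ge\rho_j/2,
$$

with $\tilde Z$ independent of $Z_{t_j}$. The Sudakov–Fernique and Markov inequalities give $\sup_{I_j}\tilde Z\le\rho_j$ with probability at least $1/2$. If also $Z_{t_j}\le-5\rho_j$, then $Z_t\le-3\rho_j/2$ on $I_j$. Therefore

$$
\mathbb P\big(Z_t\le-\|Z_t\|\text{ on }I_j\big)\ge\pi_0:=\tfrac12\Phi(-5). \tag{B2}
$$

Let $n(t)$ be the number of cells meeting $N_t$. Slepian's inequality gives $\mathbb P(\mathcal A\cap N_t=\emptyset)\ge\pi_0^{n(t)}$.

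**Averaging.** Although $n(t)$ may be large, its average is bounded. The times $t$ for which $I_j$ meets $N_t$ have $\omega$-measure at most

$$
\omega(I_j)+2\max_{I_j}\|\eta\|^2\le\omega(I_j)+\tfrac92\Lambda^2\rho_j^2 .
$$

Over all cells but the last, $\sum\rho_j^2\le4V_T(z)\le16W$ by (A2). The last cell adds at most $1$ to $n(t)$. Thus $\int n\,d\omega\le(2+72\Lambda^2)W$. Jensen's inequality in (B1) proves the first claim, with

$$
\kappa_0=1-\pi_0^{\,2+72\Lambda^2}. \tag{B3}
$$

**Gate input.** The set $N_t$ lies in the interval $J_t=\{u\in[0,T]:|\omega(u)-\omega(t)|\le1/2\}$. Integrate over $G$ first, and compare $\sup_{J_t}z$ with the value of $z$ at the left endpoint. Using $\Phi'\le1/\sqrt{2\pi}$, $\|Z_u\|\le\sqrt{1+a^2}$ and Sudakov–Fernique, we get

$$
\mathbb P(\mathcal A\cap J_t\ne\emptyset)\le\Phi\Big(\frac{-b}{\sqrt{1+a^2}}\Big)+\frac{\sqrt{\omega_z(J_t)}}{\pi a}+\frac{m\sqrt{1+a^2}}{a}.
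$$

Fubini's theorem gives $\int\omega_z(J_t)\,d\omega(t)\le V_T(z)\le4W$. Jensen's inequality now proves the second claim. ∎

## Appendix C: Details of freezing from a random start

We first show that the activity cannot collapse. Let

$$
R(T)=\max_{\|e\|\le1}\ \min_{t\le T}\ \mathbb E[ex_t].
$$

The maximum is attained by weak compactness. For $t\le T$ we have $\|x_t\|\ge R(T)$ and $\|Z_t\|\ge\|(k_z*x)_t\|\ge R(T)$.

**Lemma 2.** *Let $g>2$, and choose $\delta>0$ with $\lambda:=\frac g2(1-\delta^2)>1$. Let $n$ be the largest number of points of $\{x_t:t\le T\}$ at mutual distances above $\delta/2$. Then*

$$
R(T)\ge\frac{\lambda-1}{1/(2\sqrt{\Delta_0})+2\lambda n/\delta^2},\qquad n\le1+\frac{4V_T(x)}{\delta^2}.
$$

*Proof.* The bound on $n$ follows by listing the points in order of time. Since $\mathbb E[\xi x_t]=\sqrt{\Delta_0}\,\mathbb E[\phi'(h_t)p_t]>0$, we have $R:=R(T)>0$.

Take a maximizer $e$. Its counterpart $Y$ satisfies $\mathbb E[Y\eta_t]=\frac12\mathbb E[ex_t]\ge R/2$. Put $Y'=Y+R\xi/(2\sqrt{\Delta_0})$. The weights in Eq. (6) sum to one, so integration by parts gives

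$$
\mathbb E[Y'x_t]\ge\tfrac R2\,\mathbb E\phi'(h_t)=\tfrac{gR}2\big(1-\|x_t\|^2\big).
$$

This is nonnegative, and it is at least $\lambda R$ when $\|x_t\|\le\delta$.

Choose a maximal $\delta/2$-separated family $x_{t_j}$ and let $e'=\sum_jx_{t_j}$. By positivity, $\mathbb E[e'x_t]\ge0$ for all $t$, and $\mathbb E[e'x_t]\ge\delta^2/2$ when $\|x_t\|\ge\delta$. So $Y''=Y'+2\lambda Re'/\delta^2$ has $\mathbb E[Y''x_t]\ge\lambda R$ for all $t\le T$. The definition of $R$ forces

$$
\lambda\le\|Y''\|\le1+R\Big(\frac1{2\sqrt{\Delta_0}}+\frac{2\lambda n}{\delta^2}\Big).\qquad∎
$$

**Proof of Theorem 1.** If $\kappa=\kappa_0$, condition (8) implies $g<3$, so Lemma 1 applies in either case. Put $L=g(1+\alpha_r)/2$. Choose $m$ so small that the constant $\kappa'$ of Lemma 1 satisfies $\kappa'L^2<1$.

*Variation.* The expected number of points of $S$ outside $\mathcal A$ is at most $Te^{-\alpha_zmR(T)}$. Each such point enters at most two increments of a partition, and each squared increment of $\eta$ is at most $1$. By (A2), (A3) and Lemma 1,

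$$
(1-\kappa'L^2)\,V_T(h)\le\Delta_0+1+2Te^{-\alpha_zmR(T)}.
$$

Let $K=(\Delta_0+4)/(1-\kappa'L^2)$. While $V_T(h)\le K$, Lemma 2 gives $R(T)\ge R_0>0$, with $R_0$ independent of $T$ and $\alpha_z$. If also $T\le e^{\alpha_zmR_0}$, the last display gives $V_T(h)<K$. By continuity in $T$, the bound holds on this whole range.

*Overlap.* On the same range there are at most $n_0=1+4g^2K/R_0^2$ cells. By (B2) and Slepian's inequality, $z_t\le-R_0$ throughout $[0,T]$ with probability at least $\pi_0^{n_0}$. On that event $p_T\ge1/e$, and $p_T=1$ for a binary gate. Hence

$$
\mathbb E[h_0h_t]=\Delta_0\,\mathbb Ep_t\ge\Delta_0\pi_0^{n_0}/e .
$$

*Convergence.* For $\alpha_z=\infty$, finite variation makes $h,x,\eta,z$ converge, and $\|x_\infty\|\ge R_0$. The limit $z_\infty$ is a nondegenerate Gaussian. So $\dot h_t$ converges to $\mathbf 1\{z_\infty>0\}(\eta_\infty-h_\infty)$, which must vanish because $h_t$ converges.

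*Forgetting.* For $y>0$, the expected fraction of $[0,t]$ spent with $z<-b-y\sqrt{1+a^2}$ is at most $\Phi(-y)$. Markov's inequality gives

$$
\mathbb Ep_t\le2\Phi(-y)+\exp\big(-\tfrac t4e^{-\alpha_z(b+y\sqrt{1+a^2})}\big).
$$

Choose $y$ large, and then $t=e^{C\alpha_z}$ with $C$ large. ∎

## Appendix D: Details of the stability estimate

We prove Theorem 3(a). Let $T\le e^{\theta\alpha_z}$ and $M=\sqrt{V_T(h)}$, so that $M\ge\varepsilon$. Assume that $M$ is below a small constant. Constants in $O(\cdot)$ do not depend on $T,\varepsilon,\alpha_z$. Write $\sigma_t=\sigma_r(r_t)$.

**Fraction of units that update.** Choose $\theta<\theta_1<\theta_2<\theta_*$. By Sudakov–Fernique, $\sup_{t\le T}(z_t-z_-)$ exceeds $\theta_2-\theta_1$ with probability $O(M)$. Therefore

$$
\mathbb P(S\ne\emptyset)\le\Phi(\theta_2/\sqrt\Delta)+O(M)+e^{-(\theta_1-\theta)\alpha_z}\le f',
$$

for a constant $f'$ with $f'\Gamma<1$. For a binary gate the exponential term is absent and $T$ is arbitrary.

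**Activation.** Given $z$, the variable $h_t-\eta_-$ is Gaussian with norm $O(M)$, uniformly in $z$, by Eq. (6). Taylor's theorem and Gaussian fourth moments give, for every increment,

$$
\|dx-\phi'(\eta_-)dh\|=O(M)\|dh\|,\qquad\|d\sigma-\sigma_r'(r_-)dr\|=O(M)\|dr\|. \tag{D1}
$$

Given $z$, split $dh$ into a multiple of $\eta_-$ and an independent part. Since $\phi'(u)^2$ decreases with $|u|$, we have $\mathbb E[\phi'(\eta_-)^2\eta_-^2]\le q\langle\phi'^2\rangle$. It follows that $\|\phi'(\eta_-)dh\|^2\le\langle\phi'^2\rangle\|dh\|^2$. The same argument applies to $\sigma_r'$.

**Output gate.** With bars denoting averages over the two endpoints of an increment, independence gives

$$
\|d\eta\|^2=\|\bar\sigma\|^2\|dx\|^2+\|\bar x\|^2\|d\sigma\|^2+2\,\mathbb E[\bar x\,dx]\,\mathbb E[\bar\sigma\,d\sigma].
$$

Let $A_t=\mathbb E[x_-x_t]$, so that $\mathbb E[\bar x\,dx]=dA+O(M)\|dx\|$. Summing over a partition and using $V_T(r)\le V_T(x)$, we obtain

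$$
V_T(\eta)\le(\Gamma+O(M))M^2+O\big(M\sqrt{V_T(A)}\big). \tag{D2}
$$

**Amplitude mode.** Put $c_h=\langle(\phi\phi')'\rangle_q$ and $c_r=\langle(\sigma_r\sigma_r')'\rangle_\Delta$. Both are nonnegative, by integration by parts and symmetry. Since $\phi\phi''\le0$, $(\sigma_r-\frac12)\sigma_r''\le0$ and $\langle\sigma_r''\rangle=0$, we also have $c_h\le\langle\phi'^2\rangle$ and $c_r\le\langle\sigma_r'^2\rangle$.

Let $\beta_t=\mathbb E[\eta_-\eta_t]=A_t\,\mathbb E[\sigma_-\sigma_t]$. By (D1) and integration by parts,

$$
\begin{aligned}
dA&=c_h\,d\mathbb E[\eta_-h]+O(M)\|dh\|,\\
d\beta&=\langle\sigma_r^2\rangle\,dA+\Delta c_r\,d(k_r*A)+O(M)(\|dx\|+\|dr\|).
\end{aligned}
$$

The function $\mathbb E[\eta_-h_t]$ is an average of sampled versions of $\beta$. Its seminorm $\sqrt{V_T}$ is thus at most $f'\sqrt{V_T(\beta)}$. Combining these facts,

$$
\sqrt{V_T(A)}\le f'\Gamma\sqrt{V_T(A)}+O(M^2),
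$$

so $\sqrt{V_T(A)}=O(M^2)$.

**Conclusion.** Equations (A4) and (D2) give

$$
M\le\sqrt2\,\varepsilon+\sqrt{f'\Gamma+O(M)}\;M .
$$

Hence $M\le K\varepsilon$. Since $M=\varepsilon$ at $T=0$ and $M$ is continuous in $T$, the smallness assumption never fails when $\varepsilon$ is small. Finally, $\mathbb E[\xi h_t]=\varepsilon\,\mathbb Ep_t\ge(1-f')\varepsilon$, and $f'<1$ by Eq. (5). ∎

## Appendix E: Details of the instability estimates

### 1. Amplification of a readout

Let $*$ denote a reference state. It is either the fixed point before the kick or the limit $t=\infty$. A *readout* is a function $U(t)=\mathbb E[ex_t]$ that is nonnegative at the times considered, with $\|e\|\le1$ and $\mathbb E[ex_*]=0$. Every readout is at most $1$. We construct a new readout from a given one.

Take $Y_r$ in the span of $\zeta^r$ with $\|Y_r\|\le1$ and $\mathbb E[Y_r\zeta^r_t]=U(t)$. It is independent of $r_*$. The variable

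$$
e\,\sigma_r(r_*)+x_*\sigma_r'(r_*)Y_r
$$

has squared norm at most $B$. By integration by parts, its counterpart $Y$ satisfies

$$
\mathbb E[Y\eta_t]=w(t):=\mathbb E[\sigma_r(r_*)\sigma_r(r_t)]\,U(t)+\mathbb E[x_*x_t]\,\mathbb E[\sigma_r'(r_*)\sigma_r'(r_t)]\,(k_r*U)(t).
$$

In particular, $Y$ is independent of $\eta_*$ and of $h_0$.

Let $\mathcal G$ be an event determined by $z$. The variable $\mathbf 1_{\mathcal G}\phi'(\eta_*)Y/\sqrt{\Gamma\,\mathbb P(\mathcal G)}$ has norm at most $1$, and its correlation with $x_t$ is

$$
U^+(t)=\frac1{\sqrt{\Gamma\,\mathbb P(\mathcal G)}}\ \mathbb E\Big[\mathbf 1_{\mathcal G}\,\phi'(\eta_*)\phi'(h_t)\int_0^t\mu_t(u)w(u)\,du\Big]. \tag{E1}
$$

This identity is exact. In both applications $\mathbb E[x_*x_t]\ge0$, so $U^+\ge0$. Also $U^+=0$ for $t<0$, so $U^+$ is a readout in the kicked case.

### 2. Proof of Theorem 2

A convergent trajectory is relatively compact. So $n$ in Lemma 2 is bounded uniformly in $T$, and $x_\infty\ne0$. As in Appendix C, $h_\infty=\eta_\infty$ on $\mathcal G=\{z_\infty>0\}$. Put $f=\mathbb P(\mathcal G)$.

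Since $\mathbb P(\mathcal G,\,z_t\le0)\to0$, the total open time is almost surely infinite on $\mathcal G$. Since also $w(t)\to0$, Eq. (E1) gives $U^+(t)\to0$, so $U^+$ is a readout. A first readout comes from $e=\xi\mathbf 1_{\mathcal G}$. It equals $\sqrt{\Delta_0}\,\mathbb E[\mathbf 1_{\mathcal G}\phi'(h_t)p_t]$, which is positive and tends to zero.

Let $\hat U=\int_{t_1}^\infty e^{-st}U(t)\,dt$ with $s>0$. For a binary gate, $\mu_t(u)\ge\mathbf 1\{z_u>0\}e^{-(t-u)}$. Discard the nonnegative contributions of times before $t_1$ in (E1). Convergence of the state then gives

$$
\hat U^+\ge\frac{\sqrt{f\Gamma}-o(1)}{(1+s)(1+s\tau_r)}\ \hat U ,
$$

where $o(1)\to0$ as $t_1\to\infty$, uniformly in $U$. If $f\Gamma>1$, the factor exceeds $1$ for small $s$ and large $t_1$. Iteration contradicts $\hat U\le1/s$. Hence $f\Gamma\le1$.

For $b=0$ we have $f=1/2$. Also $\|\eta_\infty\|^2\le1/2$, and $\langle\phi'^2\rangle_v$ decreases with $v$. So $\Gamma\ge\langle\phi'^2\rangle_{1/2}/4$, which exceeds $2$ for large $g$.

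For $\alpha_r=0$ and $\Delta_0\le q$, let $Q_t=\|\eta_t\|^2$. Given $z$, the variance of $h_t$ is at most $p_t\Delta_0+\int\mu_tQ$. The function $v\mapsto\langle\phi^2\rangle_v$ is increasing and $g^2$-Lipschitz. Therefore

$$
(Q_t-q)_+\le\frac{g^2}4\int_0^t(Q_u-q)_+\,du ,
$$

so $Q_t\le q$. The loop gain of any limit is then at least $\Gamma(q,\Delta)>2$, a contradiction. ∎

### 3. Proof of Theorem 3(b) and (c)

Suppose $\|h_t-h_-\|\le\delta$ on a finite interval $[0,T]$. Then $x,r,z$ stay within $g\delta$ of their reference values. We derive a contradiction for small $\delta$.

**A lasting seed.** Let $R$ be the maximum over readouts of $\min_{[0,T]}U$. The choice $e=\xi$ shows that $R>0$. For a maximizer $e$, let $Y$ be the counterpart of $e\,\sigma_r(r_-)$, and set

$$
e'=\phi'(\eta_-)\big(Y+\langle\sigma_r^2\rangle R\,\xi/\varepsilon\big).
$$

Then $\mathbb E[e'x_-]=0$ and $\|e'\|\le\sqrt{\Gamma_0}\,(1+R/\varepsilon)$. The weights in Eq. (6) sum to one, so integration by parts gives $\mathbb E[e'x_t]\ge(1-O(\delta))\Gamma_0R$ on $[0,T]$. Maximality of $R$ implies

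$$
1+R/\varepsilon\ge(1-O(\delta))\sqrt{\Gamma_0}.
$$

By Eq. (5), $R\ge c\varepsilon$, with $c>0$ independent of $T$ and $\alpha_z$.

**Growth.** Choose $\theta_1>\theta_*$, two further levels as needed, and a window length $D$, as follows.

* For (b), take $0<\theta_1<\theta_2<\theta_3<\theta$ and $D=e^{\theta_3\alpha_z}$.
* For (c), where $\theta_*<0$, take $\theta_1<\theta_2<0$ and $D$ a large constant.

In both cases $D$ and $D\sigma_z(-\theta_2)$ can be made as large as we wish. Let $\mathcal G=\{z_->-\theta_1\}$, so that $\Gamma\,\mathbb P(\mathcal G)>1$.

Fix a window $[t-D,t]\subset[0,T]$. By the Chebyshev and Markov inequalities, outside probability $O(\delta^2)$ a unit in $\mathcal G$ has $z>-\theta_2$ on at least half the window. For such a unit,

$$
\int_{t-D}^t\mu_t(u)\,du\ge1-e^{-D\sigma_z(-\theta_2)/2}.
$$

If $U\ge u_0$ on $[t_1,T]$, then $w\ge(1-O(\delta)-e^{-D/\tau_r})Bu_0$ on $[t_1+D,T]$. Fix $1<\lambda<\sqrt{\Gamma\,\mathbb P(\mathcal G)}$. For small $\delta$ and large $D$, Eq. (E1) gives

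$$
U^+\ge\lambda u_0\quad\text{on }[t_1+2D,T].
$$

Choose $n$ with $\lambda^nc\varepsilon>1$. Starting from the seed, $n$ steps produce a readout that exceeds $1$, provided $T\ge2nD$. In (b), this holds for $T=e^{\theta\alpha_z}$ and large $\alpha_z$. In (c), it holds for large $T$. The choice of $\delta$ did not depend on $\varepsilon$. ∎

## Appendix F: Details of the instability caused by mismatch

We prove Theorem 4. We may assume $\sup_t\|x_t-x_-\|\le\sqrt\Delta/2$, so that $\mathbb E[x_-x_t]\ge\Delta/2$. Put $\chi=\nu\langle\phi'\rangle_{q+\nu^2}$ and

$$
R=\sup\Big\{\liminf_{t\to\infty}\mathbb E[ex_t]:\ \|e\|\le1,\ \mathbb E[ex_-]=0\Big\}.
$$

Clearly $R\le\sup_t\|x_t-x_-\|$. Let $\mathcal E=\{z_-<0,\ p_t\to0\}$. These are the initially closed units that lose their mismatch.

**Released units displace the state.** For $e=\xi'\mathbf 1_{\mathcal E}$, integration by parts gives

$$
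\mathbb E[ex_-]=\chi\,\mathbb P(\mathcal E),\qquad \mathbb E[ex_t]=\nu\,\mathbb E[\mathbf 1_{\mathcal E}\phi'(h_t)p_t]\to0 .
$$

The component of $-e$ orthogonal to $x_-$ is $-e+x_-\chi\,\mathbb P(\mathcal E)/\Delta$, and its norm is at most $\sqrt{\mathbb P(\mathcal E)}$. Using it in the definition of $R$ gives

$$
R\ge\tfrac12\chi\sqrt{\mathbb P(\mathcal E)} . \tag{F1}
$$

**Displacement releases units.** The process $z$ has the covariance of $y=k_z*x$. Thus $\mathbb P(z_-<0<z_t)=\vartheta_t/(2\pi)$, where $\vartheta_t$ is the angle between $y_t$ and $x_-$. Since $\|y_t\|\le1$, the definition of $R$ gives $\liminf\sin\vartheta_t\ge R$. Outside $\mathcal E$, the total time spent with $z_-<0<z_t$ is finite. Averaging over time, we obtain

$$
\mathbb P(\mathcal E)\ge R/(2\pi). \tag{F2}
$$

**The displacement is nonzero.** If $\mathbb P(\mathcal E)>0$, then $R>0$ by (F1). Otherwise $p_\infty>0$ almost surely on $\{z_-<0\}$. The variance of $h_t$ given $z$ is uniformly bounded, so for some $c>0$,

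$$
\mathbb E[\xi x_t]=\varepsilon\,\mathbb E[\phi'(h_t)p_t]\ge c\,\varepsilon\,\mathbb Ep_\infty>0 .
$$

Again $R>0$. Combining (F1) and (F2) now gives $R\ge\chi^2/(8\pi)$. ∎
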